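\documentclass[letterpaper,11pt,UKenglish]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\nll}{\nu_{\mathrm{ll}}}
\newcommand{\nlp}{\nu_{\mathrm{lp}}}
\newcommand{\npp}{\nu_{\mathrm{pp}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Superexponentially Many Graphs Are Determined by Their Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectrum of the adjacency matrix is one of the oldest isomorphism invariants of graphs. Van Dam and Haemers conjectured that it identifies almost every graph. Progress on the conjecture is measured by the number of $n$-vertex graphs that the spectrum provably identifies. Koval and Kwan showed that this number is at least exponential in $n$, and they described the exponential bound as a barrier for the available techniques.

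We pass this barrier. For every sufficiently large $n$, we construct $2^{\Omega((n/\log n)^{4/3})}$ pairwise non-isomorphic $n$-vertex graphs that are determined by their spectrum. The construction is explicit and the proof is elementary.

Our method adapts the reverse-engineering with which Kiefer and de Mel classified long-refinement graphs for Colour Refinement. We represent graphs by strings and arrange that each step in the reconstruction of a cospectral graph has only one possible outcome.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{spectrum} of a graph is the multiset of eigenvalues of its adjacency matrix. It can be computed in polynomial time, and different spectra certify that two graphs are not isomorphic. A graph is \emph{determined by its spectrum} if every graph with the same spectrum is isomorphic to it. The question of which graphs have this property was raised in theoretical chemistry in 1956 \cite{GP56}, and the first graphs without it were found a year later \cite{CS57}.

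Many more negative examples have followed. Almost no tree is determined by its spectrum \cite{Schwenk73}, and switching produces cospectral graphs in large numbers \cite{GM82}. Nevertheless, van Dam and Haemers conjectured that almost all graphs are determined by their spectrum \cite{vDH03,Haemers16}. This is a central open problem in spectral graph theory. Its difficulty is that a proof for even one graph must exclude every other graph of the same order.

Let $\mathrm{ds}(n)$ be the number of isomorphism classes of $n$-vertex graphs that are determined by their spectrum. The conjecture predicts $\mathrm{ds}(n)=2^{(1/2-o(1))n^2}$. For a long time, the known lower bounds had the form $2^{\Omega(\sqrt n)}$. Koval and Kwan then proved $\mathrm{ds}(n)\geq 2^{\Omega(n)}$, using line graphs of unicyclic graphs \cite{KK24}. This is the best earlier bound that we know of. They also explained why it seems hard to go further. The spectrum supplies only linearly many integers with a combinatorial meaning, such as numbers of closed walks. To reconstruct $2^{n^{1+\varepsilon}}$ graphs, one would have to read about $n^\varepsilon$ bits of structure from each of them.

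\paragraph*{Our Contribution}

We show that this can be done for every $\varepsilon<1/3$. More precisely, we prove
\[
\mathrm{ds}(n)\geq 2^{\Omega((n/\log n)^{4/3})}.
\]
This settles the problem of whether superexponentially many graphs are determined by their spectrum. The bound also exceeds $2^{O(n\log n)}$, so no family of line graphs or of bounded-degree graphs could attain it. The conjecture of van Dam and Haemers itself remains open.

The approach comes from the study of Colour Refinement. Kiefer and de Mel \cite{KdM25}, building on work of Kiefer and McKay \cite{KMcK20}, classified the low-degree graphs on which this algorithm needs the maximum number of iterations. They observed that each iteration on such a graph leaves so little freedom that the graph can be reverse-engineered one step at a time. The outcome is a chain of small classes that can be written as a string. Consecutive classes are joined by matchings, and other classes are, with one exception, joined completely or not at all \cite[Lemmas~5.1 and~5.5]{KdM25}.

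We use this idea with walk counts in place of iterations. We design graphs in which each further walk count leaves one way to continue the graph, and the part that carries the information has the shape just described. Whereas the strings in \cite{KdM25} are severely constrained, ours are arbitrary words over a very large alphabet. We borrow the method and none of the theorems; in particular, our graphs are not long-refinement graphs.

\paragraph*{Further Related Work}

The closest work is \cite{KK24}, which also recovers a graph from successive walk counts. For the \emph{generalised spectrum}, which includes the spectrum of the complement, Wang gave an arithmetic criterion that ensures uniqueness \cite{Wang17}. Experiments suggest that a positive fraction of all graphs satisfy it, but we know of no proof. Our lower bound applies to the generalised spectrum as well.

Several of our ingredients have classical ancestors. The largest eigenvalue detects regularity \cite{CS57}, and we use a quantitative version based on the variance inequality of Bhatia and Davis \cite{BD00}. Shearer steered the largest eigenvalue of a caterpillar one vertex at a time \cite{Shearer89}. Hochstadt and Lieberman proved that the spectrum of a Sturm--Liouville operator determines one half of the potential if the other half is known \cite{HL78}; see \cite{GS97} for Jacobi matrices. Our Lemma~\ref{lem:moments} is a relative of this theorem in which integrality compensates for missing eigenvalues. Finally, long weighted paths have been used to write prescribed digits into characteristic polynomials of non-symmetric integer matrices \cite{ALPS22}.

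\section{Overview of Results and Methods}\label{sec:overview}

Our main result is the following. All logarithms are to base $2$.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every sufficiently large $n$, at least $2^{c(n/\log n)^{4/3}}$ pairwise non-isomorphic graphs of order $n$ are determined by their spectrum.
\end{theorem}

The graphs depend on a parameter $q$ of order $(n/\log n)^{1/3}$ and on a string.

\begin{notation}\label{not:strings}
Let $q$ be a multiple of $4$. The alphabet $\Sigma$ is the set of all graphs with vertex set $\{1,\dots,q/4\}$. For a string $\Xi$ over $\Sigma$ and $j\in\{1,2\}$, Section~\ref{sec:tail} defines a graph $T_j(\Xi)$, the \emph{tail}. Section~\ref{sec:reverse} defines an operation $\Lambda$ that attaches a \emph{link} of $q+2$ vertices to the front of a graph. We write $G_{j,h}(\Xi)$ for the complement of $\Lambda^hT_j(\Xi)$.
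\end{notation}

\begin{theorem}\label{thm:explicit}
Let $q\geq 1024$ be a multiple of $4$, and let $n\geq 50q^3\log q$. There are $j$, $h$ and $\ell\geq q^2$ such that the graphs $G_{j,h}(\Xi)$ with $\Xi\in\Sigma^\ell$ have order $n$, are pairwise non-isomorphic, and are determined by their spectrum.
\end{theorem}

The graph $\Lambda^hT_j(\Xi)$ is regular except for $j$ vertices, its \emph{roots}. The choice of $j$ only accounts for the parity of $n$. In Section~\ref{sec:forced}, we divide such a graph into layers by distance from the roots and build it in steps. We call a step \emph{forced} if the next count of walks between roots determines its outcome.

Section~\ref{sec:reverse} reverse-engineers an arbitrary graph that is cospectral with $G_{j,h}(\Xi)$, in three stages. First, the largest eigenvalue shows that its complement has the same degrees as $\Lambda^hT_j(\Xi)$. Secondly, the same eigenvalue, read as a number in base roughly $n$, reveals the $h$ links one after the other. Thirdly, the links contribute many large eigenvalues, and these together determine $\Omega(h/\log q)$ walk counts of the unknown tail.

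Section~\ref{sec:tail} constructs tails in which every step is forced. A tail consists mainly of parallel paths. Its first $O(q^2)$ layers make the numbers of shortest paths along them very different. After that, a single walk count encodes all the edges inside a layer, so each further layer can store one letter of $\Xi$, i.e.\ $\Theta(q^2)$ bits. With $\Theta(q^2)$ such layers we store $\Theta(q^4)$ bits, and reading them takes $\Theta(q^2\log q)$ links. Section~\ref{sec:count} combines these results.

\section{Preliminaries}\label{sec:prelim}

For integers $a$ and $b$, let $[a,b]\coloneqq\{a,a+1,\dots,b\}$ and $[b]\coloneqq[1,b]$. Graphs are finite, simple and undirected. For a graph $H$, we write $|H|$ for its order, $A_H$ for its adjacency matrix, and $\phi_H(x)\coloneqq\det(xI-A_H)$. The all-ones vector and matrix are $\one$ and $J$. Two vertex sets are \emph{joined completely} if all edges between them are present.

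\begin{assumption}
Throughout, $q\geq1024$ is a multiple of $4$, $d\coloneqq q+1$, and $j\in\{1,2\}$.
\end{assumption}

\begin{definition}
A graph is \emph{$j$-planted}, or simply \emph{planted}, if exactly $j$ of its vertices, the \emph{roots}, have degree $d-1$ and all others have degree $d$. It need not be connected.
\end{definition}

Let $H$ be planted. Its eigenvalues lie in $[-d,d]$, and $|H|\equiv j\pmod 2$ because $d$ is odd. The indicator vector of the roots is $z\coloneqq d\one-A_H\one$. We define
\[
\mu_s(H)\coloneqq z^{\mathsf T}A_H^sz,\qquad
m_H(x)\coloneqq z^{\mathsf T}(xI-A_H)^{-1}z,\qquad
\psi_H\coloneqq\phi_Hm_H .
\]
Thus $\mu_s(H)$ counts the walks of length $s$ that start and end at roots. We have $\mu_0(H)=j$ and $0\leq\mu_s(H)\leq4d^{s-1}$ for $s\geq1$. For $|x|>d$, we have $m_H(x)=\sum_{s\geq0}\mu_s(H)x^{-s-1}$. The function $\psi_H$ is a sum of $j^2$ cofactors of $xI-A_H$, so it is an integer polynomial of degree $|H|-1$.

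The complement of $H$ has adjacency matrix $J-I-A_H$. Hence two graphs have cospectral complements if and only if their matrices $A-J$ have the same characteristic polynomial. For planted graphs, this polynomial has a simple form.

\begin{lemma}\label{lem:complement}
Let $H$ be planted of order $n$, and let $\eta_n(x)\coloneqq(x-d)(x-d+n)-j$. Then
\[
(x-d)^2\det(xI-A_H+J)=\eta_n(x)\phi_H(x)+\psi_H(x).
\]
\end{lemma}

\begin{proof}
Put $Y\coloneqq(xI-A_H)^{-1}$. From $(xI-A_H)\one=(x-d)\one+z$, we get $(x-d)Y\one=\one-Yz$. Therefore $(x-d)z^{\mathsf T}Y\one=j-m_H$ and $(x-d)^2\one^{\mathsf T}Y\one=n(x-d)-j+m_H$. Now use $\det(xI-A_H+J)=\phi_H\cdot(1+\one^{\mathsf T}Y\one)$.
\end{proof}

\section{Forced Steps}\label{sec:forced}

Let $H$ be planted. The \emph{layer} $L_k$ consists of the vertices at distance $k$ from the set of roots. For $u\in L_k$, the neighbours of $u$ in $L_{k+1}$ are its \emph{children} and those in $L_{k-1}$ its \emph{parents}. The \emph{weight} $\omega(u)$ is the number of paths of length $k$ from a root to $u$. Roots have weight $1$, and the weight of any other vertex is the sum of the weights of its parents.

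We build $H$ in \emph{stages}. Let $B_{2k+1}(H)$ be the subgraph induced by $L_0\cup\dots\cup L_k$, and let $B_{2k}(H)$ arise from it by deleting the edges inside $L_k$. Isomorphisms between stages are required to map roots to roots, so they preserve layers and weights. \emph{Step $s$} is the passage from $B_{s-1}(H)$ to $B_s(H)$. We call step $2k+1$ the \emph{inner step} of $L_k$ and step $2k+2$ its \emph{outer step}. Since all degrees are prescribed, $B_{2k+1}(H)$ determines how many children each vertex of $L_k$ has.

\begin{definition}
Let $s\in\{2k+1,2k+2\}$. The \emph{pair sum} of step $s$ is
\[
\sigma_s(H)\coloneqq\sum_{\{u,v\}}c(u,v)\,\omega(u)\omega(v),
\]
where the sum ranges over the $2$-element subsets of $L_k$. In the inner step, $c(u,v)$ is $1$ if $u$ and $v$ are adjacent and $0$ otherwise. In the outer step, $c(u,v)$ is the number of common children of $u$ and $v$.

Step $s$ of $H$ is \emph{forced} if every planted graph $H'$ with $B_{s-1}(H')\cong B_{s-1}(H)$ and $\sigma_s(H')=\sigma_s(H)$ satisfies $B_s(H')\cong B_s(H)$.
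\end{definition}

When we prove that a step is forced, we identify the two graphs on stage $B_{s-1}$ and call $H'$ the \emph{competitor}. The next lemma shows that walk counts reveal pair sums.

\begin{lemma}\label{lem:pairsum}
If $H$ and $H'$ are planted and $B_{s-1}(H)\cong B_{s-1}(H')$, then
\[
\mu_s(H)-\mu_s(H')=2\bigl(\sigma_s(H)-\sigma_s(H')\bigr).
\]
\end{lemma}

\begin{proof}
A walk of length $s$ between roots lies in $B_s$. Both graphs have equally many such walks in $B_{s-1}$, so we count the others. For $s=2k+1$, they consist of a shortest path to $L_k$, an edge inside $L_k$, and a shortest path back. There are $2\sigma_s$ of these. For $s=2k+2$, they consist of a shortest path to $L_{k+1}$ and a shortest path back. If $f(u)$ denotes the number of children of $u$, then their number is
\[
\sum_{v\in L_{k+1}}\omega(v)^2=\sum_{u\in L_k}f(u)\omega(u)^2+2\sigma_s .
\]
The sum over $L_k$ is determined by $B_{s-1}$.
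\end{proof}

\begin{corollary}\label{cor:forced}
Let $H$ be a connected planted graph with at most $K$ layers in which every step is forced. If $H'$ is planted, $|H'|=|H|$, and $\mu_s(H')=\mu_s(H)$ for all $s\leq2K$, then $H'\cong H$.
\end{corollary}

\begin{proof}
By induction and Lemma~\ref{lem:pairsum}, $B_{2K}(H')\cong B_{2K}(H)=H$. The graphs $H$ and $H'$ have equally many vertices and edges, so $B_{2K}(H')=H'$.
\end{proof}

Many steps are forced because their pair sum is as small or as large as possible.

\begin{observation}\label{obs:easy}
A step is forced if its pair sum is $0$, if it is the inner step of a layer that is a clique, or if it is an outer step in which all non-empty sets of children are equal.
\end{observation}

\section{Reverse-Engineering a Cospectral Graph}\label{sec:reverse}

In this section, we start from an unknown graph and recover first its degrees, then its links, and finally the walk counts of its tail.

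\begin{lemma}\label{lem:degrees}
Let $F$ be planted of order $n\geq20d$, and let $F'$ be any graph such that the complements of $F$ and $F'$ are cospectral. Then $F'$ is planted, and $m_F(x_0)=m_{F'}(x_0)$ for some real $x_0\leq d-n$.
\end{lemma}

\begin{proof}
The matrices $M\coloneqq A_F-J$ and $M'\coloneqq A_{F'}-J$ have the same eigenvalues. These are at most $d$, because $J$ is positive semidefinite. Let $x_0$ be the least of them and put $\theta\coloneqq d-n-x_0$. Since $x_0\leq\one^{\mathsf T}M\one/n=d-n-j/n$, we have $\theta>0$. In particular, $x_0<-d$ and $\phi_F(x_0)\neq0$. Lemma~\ref{lem:complement} now gives
\[
\theta(n+\theta)-j=\eta_n(x_0)=-m_F(x_0)\leq\frac{j}{n-2d}.
\]
Hence $\theta n\leq j+j/(n-2d)\leq3$.

Cospectral graphs have equally many edges, so the integer vector $z'\coloneqq d\one-A_{F'}\one$ has coordinate sum $j$. The matrix $(M'-x_0I)(dI-M')$ is positive semidefinite. Evaluating its quadratic form at $\one$ gives
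\[
0\leq(\theta\one-z')^{\mathsf T}(n\one+z')=\theta n^2+\theta j-nj-\|z'\|^2 .
\]
Therefore $\|z'\|^2\leq jn/(n-2d)+6/n<j+1$, and so $\sum_v(z'_v)^2\leq j=\sum_vz'_v$. For integers, this is possible only if all entries are $0$ or $1$. Thus $F'$ is planted. Applying Lemma~\ref{lem:complement} to $F'$ yields $m_{F'}(x_0)=-\eta_n(x_0)=m_F(x_0)$.
\end{proof}

\begin{definition}
For a planted graph $H$, the graph $\Lambda H$ is obtained as follows. Add a clique on $Z\cup S$, where $|Z|=j$ and $|S|=d-j$. Then add a vertex $y$ that is adjacent to all of $S$ and to the roots of $H$. We call $Z\cup S\cup\{y\}$ a \emph{link}.
\end{definition}

The graph $\Lambda H$ is planted with root set $Z$. To describe its polynomials, define for $i\geq0$
\[
(\alpha_i,\beta_i)\coloneqq
\begin{cases}
(0,\;j)&\text{if }i\equiv0\pmod 3,\\
(d-j-1,\;d-j)&\text{if }i\equiv1\pmod 3,\\
(j-1,\;j(d-j))&\text{if }i\equiv2\pmod 3.
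\end{cases}
\]

\begin{lemma}\label{lem:recurrence}
Let $H$ be planted. Put $f_{-1}\coloneqq\psi_H/j$, $f_0\coloneqq\phi_H$, and
\begin{equation}\label{eq:rec}
f_{i+1}\coloneqq(x-\alpha_i)f_i-\beta_if_{i-1}\qquad(i\geq0).
\end{equation}
Then $\phi_{\Lambda^hH}=(x+1)^{(d-2)h}f_{3h}$ and $\psi_{\Lambda^hH}=(x+1)^{(d-2)h}jf_{3h-1}$ for all $h\geq0$.
\end{lemma}

\begin{proof}
By linearity and periodicity, it suffices to treat $h=1$. Vectors with sum $0$ that are supported on $Z$, or on $S$, are eigenvectors of $\Lambda H$ for the eigenvalue $-1$. They span a space of dimension $d-2$. Its orthogonal complement has an orthonormal basis consisting of the normalised indicator vectors of $Z$, $S$, $\{y\}$ and of the single vertices of $H$. In this basis, the first three diagonal entries of the adjacency operator are $j-1$, $d-j-1$ and $0$. The entry linking $Z$ to $S$ is $\sqrt{j(d-j)}$, and the one linking $S$ to $y$ is $\sqrt{d-j}$.

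The subgraph induced by $V(H)\cup\{y\}$ has characteristic polynomial $\phi_H\cdot(x-m_H)=f_1$. Adding the basis vectors for $S$ and $Z$ in turn gives $f_2$ and $f_3$. By Cramer's rule, $m_{\Lambda H}=jf_2/f_3$.
\end{proof}

We now show that one value of $m$ suffices to recognise a link. Moreover, removing the link loses no information about that value.

\begin{lemma}\label{lem:link}
Let $H$ and $H'$ be planted, and let $x_0$ be real with $|x_0|\geq10d^3$. If $m_{\Lambda H}(x_0)=m_{H'}(x_0)$, then $H'\cong\Lambda H''$ for a planted graph $H''$ with $m_H(x_0)=m_{H''}(x_0)$.
\end{lemma}

\begin{proof}
Put $\delta_s\coloneqq\mu_s(\Lambda H)-\mu_s(H')$, so that $\delta_0=0$ and $\sum_s\delta_sx_0^{-s}=0$. If $\delta_0=\dots=\delta_{s-1}=0$, then
\[
|\delta_s|\leq\sum_{t>s}4d^{t-1}|x_0|^{s-t}=\frac{4d^s}{|x_0|-d}\leq\frac{d^{s-3}}{2}.
\]
As the $\delta_s$ are integers, we obtain $\delta_1=\delta_2=\delta_3=0$ and $|\delta_4|\leq d/2$.

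The first three steps of $\Lambda H$ are forced by Observation~\ref{obs:easy}. So, by Lemma~\ref{lem:pairsum}, the first two layers of $H'$ form a clique $Z\cup S$ as well, and each vertex of $S$ has one child. If these children were not all equal, then at least $d-j-1$ pairs in $S$ would lack a common child. This would give $\delta_4\geq2(d-j-1)>d/2$. Hence there is one common child $y$, which has $j$ further neighbours. Deleting $Z\cup S\cup\{y\}$ leaves a planted graph $H''$ with $H'\cong\Lambda H''$.

By Lemma~\ref{lem:recurrence}, the values of $(\phi,\psi)$ at $x_0$ are transformed under $\Lambda$ by a fixed invertible linear map. All the values of $\phi$ involved are non-zero, since $|x_0|>d$. Therefore equality of the ratios $m=\psi/\phi$ for $\Lambda H$ and $\Lambda H''$ implies their equality for $H$ and $H''$.
\end{proof}

So far, we have used only the number of edges and one eigenvalue. The next lemma uses the whole spectrum. It shows that the links force the characteristic polynomials of two tails to differ by a multiple of a polynomial with large values, and that this is possible only if their leading coefficients agree.

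\begin{lemma}\label{lem:moments}
Let $T$ and $T'$ be planted graphs of order $N$ such that the complements of $\Lambda^hT$ and $\Lambda^hT'$ are cospectral. Let $k\geq0$, and suppose that
\begin{equation}\label{eq:enough}
2^{h-4}>(d/4)^{k+1}\exp(8N/d).
\end{equation}
Then $\mu_s(T)=\mu_s(T')$ for all $s\leq k$.
\end{lemma}

\begin{proof}
Let $n\coloneqq|\Lambda^hT|\geq2d$. Put $f_{-1}\coloneqq(\psi_T-\psi_{T'})/j$ and $f_0\coloneqq\phi_T-\phi_{T'}$, and continue the sequence by \eqref{eq:rec}. Lemmas~\ref{lem:complement} and~\ref{lem:recurrence} give
\[
jf_{3h-1}=-\eta_nf_{3h}.
\]
We now run the recurrence backwards. Define $W_{3h}\coloneqq-1$, $W_{3h-1}\coloneqq\eta_n$, and
\[
W_{i-1}\coloneqq(x-\alpha_i)W_i-\beta_{i+1}W_{i+1}\qquad(i=3h-1,\dots,0).
\]
For $i<3h$, the polynomial $W_i$ is monic of degree $3h+1-i$. Since $\beta_{3h}=j$, downward induction with \eqref{eq:rec} shows that
\[
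\beta_{i+1}\cdots\beta_{3h}\,f_i=-W_if_{3h}\qquad\text{for all }i\in[-1,3h].
\]
Hence $W_0$ divides $\phi_T-\phi_{T'}$, and $W_{-1}$ divides $\psi_T-\psi_{T'}$.

We bound these divisors from below on the complex circle $|x|=R$, where $R\coloneqq d/4>256$. There, $|W_{3h-1}|\geq9R^2-2\geq R^2$. Note that $\beta_{i+1}\leq8R$. Thus, if $|W_i|\geq(R/2)|W_{i+1}|$, then
\[
|W_{i-1}|\geq\bigl(|x-\alpha_i|-16\bigr)|W_i| .
\]
The factor on the right is at least $R-17\geq R/2$, so by induction the estimate holds for every $i\in[0,3h-1]$. For $i\equiv1\pmod3$, the factor is at least $3R-19$. Three consecutive factors therefore have product at least $(R-17)^2(3R-19)\geq2R^3$. Consequently, both $W=W_0$ and $W=W_{-1}$ satisfy
\[
|W(x)|\geq2^{h-3}R^{\deg W}\qquad\text{for }|x|=R .
\]

Let $f$ be one of the integer polynomials $\phi_T-\phi_{T'}$ and $\psi_T-\psi_{T'}$. Suppose that $f\neq0$, and write $f=WQ$ with the corresponding divisor $W$. The leading coefficient of $Q$ is a non-zero integer, so Cauchy's estimate gives $\max_{|x|=R}|Q(x)|\geq R^{\deg Q}$. Hence
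\[
\max_{|x|=R}|f(x)|\geq2^{h-3}R^{\deg f}.
\]
On the other hand, every row of $xI-A_T$ or $xI-A_{T'}$ has norm at most $\sqrt{R^2+d}\leq R\exp(8/d)$ on the circle. By Hadamard's inequality, the determinants have modulus at most $R^N\exp(8N/d)$ and the cofactors at most $R^{N-1}\exp(8N/d)$. As $2j^2\leq2R$, both choices of $f$ satisfy $|f(x)|\leq2R^N\exp(8N/d)$. Comparing the two bounds and using \eqref{eq:enough}, we obtain $\deg f\leq N-k-2$.

Finally, as $x\to\infty$,
\[
m_T-m_{T'}=\frac{(\psi_T-\psi_{T'})\phi_{T'}-\psi_{T'}(\phi_T-\phi_{T'})}{\phi_T\phi_{T'}}=O(x^{-k-2}).
\]
So the coefficients of $x^{-1},\dots,x^{-k-1}$ in $m_T$ and $m_{T'}$ agree.
\end{proof}

\section{Graphs in Which Every Step Is Forced}\label{sec:tail}

We now construct the tails. Set
\[
w\coloneqq q/2,\qquad p\coloneqq q(q-3),\qquad\kappa\coloneqq4(q-3).
\]
We use the Sidon set of Erd\H{o}s and Tur\'an \cite{ET41}. Choose a prime $\pi$ with $w<\pi\leq2w$ and put $a_{i+1}\coloneqq2\pi i+(i^2\bmod\pi)$ for $i\in[0,w]$. The sum $a_{i+1}+a_{i'+1}$ determines both $i+i'$ and $i^2+i'^2\bmod\pi$, and hence $\{i,i'\}$. Thus the sums $a_i+a_{i'}$ with $i\leq i'$ are pairwise distinct. Also, $a_{i+1}\geq a_i+2$ and $a_{w+1}\leq2q^2$. Let $e\coloneqq3a_{w+1}+3$.

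Identify $[w]$ with $[q/4]\times\{0,1\}$. Each letter $\xi\in\Sigma$ gives a graph $\hat\xi$ on $[w]$ as follows. For distinct $i,i'\in[q/4]$, join $(i,b)$ to $(i',1-b)$ for both values of $b$ if $\{i,i'\}$ is an edge of $\xi$. Otherwise, join $(i,b)$ to $(i',b)$ for both values of $b$. The graph $\hat\xi$ is $(q/4-1)$-regular and determines $\xi$.

\begin{definition}\label{def:tail}
For $\Xi=\xi_1\cdots\xi_\ell\in\Sigma^\ell$, the graph $T_1(\Xi)$ has layers $L_0,\dots,L_{e+\ell+2}$ and consists of the following parts.
\begin{enumerate}
\item \emph{Seed.} The layer $L_0$ consists of the root $r$, and $L_1$ is an independent set of $q$ neighbours of $r$. Fix $u_0\in L_1$. Let $L_2=X\cup\{y,o\}$ with $|X|=q-1$. Join $X$ completely to $L_1$, join $y$ to every vertex of $L_1\setminus\{u_0\}$, and join $o$ to $u_0$. Also join $y$ to two vertices of $X$. Call the set of the other $q-3$ vertices $X'$.

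\item \emph{Lanes.} Each of $L_3,\dots,L_{e+1}$ contains $q$ \emph{lane vertices}, numbered $1,\dots,q$. They form a clique, apart from the deletions below. Those in $L_3$ are adjacent to $o$. Equally numbered vertices in consecutive layers are adjacent and belong to the same \emph{lane}. In each layer, the vertices $2i-1$ and $2i$ form the \emph{$i$-th pair}, and the edge between them is its \emph{rung}.

\item \emph{Pump.} For $a\in[0,a_{w+1}]$, the layer $L_{3a+3}$ contains a vertex $y_a$. For $a<a_{w+1}$, the layer $L_{3a+4}$ contains a clique $D_a$ of size $4$, and $L_{3a+5}$ contains a clique $S_a$ of size $q-3$. Consecutive members of the sequence $X',\{y_0\},D_0,S_0,\{y_1\},\dots,\{y_{a_{w+1}}\}$ are joined completely.

\item \emph{Taps.} For each $i\in[w]$, delete one edge inside $S_{a_i}$ and the rung of the $i$-th pair in the next layer. Join the ends of the first edge to the ends of the second by a matching.

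\item \emph{Transition.} In $L_e$, delete the rungs of the first two pairs and join their four vertices to $y_{a_{w+1}}$. In $L_{e+1}$, delete all rungs and give each vertex two children of its own. The four children of the $i$-th pair form the \emph{$i$-th quadruple} of $L_{e+2}$.

\item \emph{Text.} Each of $L_{e+2},\dots,L_{e+\ell+2}$ consists of $w$ quadruples. The $i$-th quadruples of consecutive layers are joined by a perfect matching. For $t\in[\ell]$, the quadruples in $L_{e+t+1}$ are cliques. Two of them are joined completely if they are adjacent in $\hat\xi_t$, and not at all otherwise. The last layer induces a complete bipartite graph with $w/2$ quadruples on each side.
\end{enumerate}
The graph $T_2(\Xi)$ has three additional layers in front. The first consists of two non-adjacent roots, the second of $q$ independent vertices, and the third of $q-1$ vertices. The second is joined completely to the first and to the third. One vertex of the third layer is adjacent to the root $r$ of $T_1(\Xi)$, and the other $q-2$ carry a perfect matching.
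\end{definition}

Counting neighbours shows that $T_j(\Xi)$ is $j$-planted. For instance, a vertex of $D_a$ has $1+3+(q-3)$ neighbours, a vertex of $S_a$ has $4+(q-4)+1$, and a text vertex outside the last layer has $2+3+4(q/4-1)$. The taps do not change any degree. Each vertex other than a root has a neighbour in the previous layer, so the sets $L_k$ are the layers in the sense of Section~\ref{sec:forced}. The weights in $T_1(\Xi)$ are as follows.
\begin{center}
\begin{tabular}{l|l}
vertices&weight\\\hline
$L_0$, $L_1$, $o$&$1$\\
$y$&$q-1$\\
$X$&$q$\\
$y_a$, $D_a$&$p\kappa^a$\\
$S_a$&$4p\kappa^a$\\
$i$-th pair before its tap&$1$\\
$i$-th pair from its tap on, $i$-th quadruple&$\omega_i\coloneqq1+4p\kappa^{a_i}$
\end{tabular}
\end{center}

The seed separates a heavy vertex $y_0$ from the light lanes. The pump multiplies the heavy weight by $\kappa$ every three layers, and each tap passes the current value to one pair. We treat the seed, the pump and the remaining layers in the next three lemmas.

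\begin{lemma}\label{lem:seed}
The steps of $L_0$, $L_1$ and $L_2$ in $T_1(\Xi)$ are forced.
\end{lemma}

\begin{proof}
Both steps of $L_0$ and the inner step of $L_1$ have pair sum $0$.

In the outer step of $L_1$, every vertex has weight $1$ and $q$ children. The competitor thus satisfies $\sum_{\{u,v\}}(q-c(u,v))=q-1$. Partition $L_1$ according to the sets of children. There are at least two classes, and each pair of vertices from different classes contributes at least $1$ to the sum. There are at least $q-1$ such pairs, with equality only for two classes of sizes $q-1$ and $1$. Hence $q-1$ vertices have the same children, and the last vertex shares exactly $q-1$ of them. Since the vertices of $L_1$ are interchangeable in $B_3$, the step is forced.

For the inner step of $L_2$, suppose that the competitor has $t_1$ edges inside $X$, $t_2$ edges between $X$ and $y$, $t_3$ edges between $X$ and $o$, and $t_4\leq1$ edges between $y$ and $o$. Then
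\[
t_1q^2+t_2q(q-1)+t_3q+t_4(q-1)=2q(q-1).
\]
Reducing modulo $q$ gives $t_4=0$. The remaining solutions $(t_1,t_2,t_3)$ are
\[
(0,2,0),\quad(0,1,q-1),\quad(0,0,2q-2),\quad(1,0,q-2).
\]
Each vertex of $X$ has $q$ parents and so at most one neighbour in $L_2$. Thus $2t_1+t_2+t_3\leq q-1$, which leaves only $(0,2,0)$. The vertices of $X$ are interchangeable in $B_4$, so the step is forced.

In the outer step of $L_2$, each vertex of $X'$ has one child, $o$ has $q$ children, and no other vertex has any. Suppose that, in the competitor, $t_1$ pairs in $X'$ have a common child and $t_2\leq q-3$ vertices of $X'$ share a child with $o$. Then $t_1q^2+t_2q=\binom{q-3}{2}q^2$. Reducing modulo $q^2$ gives $t_2=0$. Hence $t_1=\binom{q-3}{2}$, and all of $X'$ has the same child.
\end{proof}

\begin{lemma}\label{lem:pump}
The steps of $L_3,\dots,L_{e-1}$ in $T_1(\Xi)$ are forced.
\end{lemma}

\begin{proof}
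Fix one of these layers. Its pump vertices have a common weight $g\equiv0\pmod p$, and the weights of its lane vertices are congruent to $1$ modulo $p$. For the step under consideration, let $\nll$, $\nlp$ and $\npp$ be the sums of $c(u,v)$ over the lane--lane, lane--pump and pump--pump pairs, respectively. We use primes for the competitor.

The pair sum is congruent to $\nll$ modulo $p$. Each lane vertex has exactly one child, so in both steps $\nll$ and $\nll'$ lie between $0$ and $\binom q2<p$. Hence $\nll'=\nll$.

\emph{Case 1: the inner step of a layer in which a tap has deleted the rung of the $i$-th pair.} The competitor also lacks exactly one edge $\{u,v\}$ between lane vertices. Our graph has no edges at the pump vertex inside this layer. So equality of the pair sums means that $\omega(u)\omega(v)-\omega_i^2$ equals the non-negative contribution of the competitor's edges at the pump vertex. The two vertices of the $i$-th pair are heavier than all other lane vertices. Therefore $\{u,v\}$ is the $i$-th pair, the competitor has no edges at the pump vertex, and the step is forced.

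In every other step, $\nll$ is $\binom q2$ (inner step) or $0$ (outer step). Thus $c(u,v)$ agrees in the two graphs for all lane--lane pairs. Subtract their contribution from the pair sum and divide by $g$. We find that
\begin{equation}\label{eq:pump}
\sum_{u\text{ lane},\ v\text{ pump}}c(u,v)\,\omega(u)+g\,\npp
\end{equation}
has the same value in both graphs. Modulo $p$, this value is $\nlp$. In an inner step, each lane vertex already has $q$ known neighbours, so $\nlp'\leq q$. In an outer step, no vertex has two lane parents. So $\nlp'$ is at most the number of edges from the pump vertices to the next layer, which is at most $4(q-3)$. Both bounds are smaller than $p$, and hence $\nlp'=\nlp$.

\emph{Case 2: $\nlp=0$.} Now \eqref{eq:pump} gives $\npp'=\npp$. In an inner step, the pump vertices form a clique or, in $S_{a_i}$, a clique minus one edge. They are interchangeable in the previous stage, so $\npp$ determines the outcome up to isomorphism. In an outer step, all pump vertices have the same children. Then $\npp$ is as large as the numbers of children permit, so the same holds in the competitor.

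\emph{Case 3: the outer step of the layer containing $S_{a_i}$ for some $i\in[w]$.} This is the only remaining case, and $\nlp=2$. So exactly two edges of the competitor lead from $S_{a_i}$ to children of lane vertices. Let $u$ and $u'$ be these lane vertices, which may coincide. By \eqref{eq:pump},
\[
\omega(u)+\omega(u')+g\,\npp'=2+g\binom{q-3}{2}.
\]
All lane vertices in this layer have weight at most $1+g/\kappa<g/2$. Hence $\omega(u)=\omega(u')=1$ and $\npp'=\binom{q-3}{2}$.

There are $q-1$ edges from $S_{a_i}$ to the next layer: two vertices have two children, and all others have one. The two edges just considered contribute at most $1$ to $\npp'$. If the other $q-3$ edges did not all end in one vertex, we would have
\[
\npp'\leq\binom{q-4}{2}+1<\binom{q-3}{2}.
\]
So they end in one vertex, which is therefore adjacent to all of $S_{a_i}$ and accounts for all of $\npp'$. It follows that $u\neq u'$, and that the two vertices with a second child are matched to the children of $u$ and $u'$. The lanes of $u$ and $u'$ have weight $1$, so they have not been tapped. Every permutation of the untapped lanes is an automorphism of the previous stage. Hence the step is forced.
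\end{proof}

\begin{lemma}\label{lem:text}
The steps of $L_e,\dots,L_{e+\ell+2}$ in $T_1(\Xi)$ are forced.
\end{lemma}

\begin{proof}
All outer steps have pair sum $0$. For the inner steps, put $\omega_{w+1}\coloneqq p\kappa^{a_{w+1}}$. Each of these layers is partitioned into groups of at most four vertices: pairs, quadruples, and in $L_e$ the last pump vertex. The $i$-th group has weight $\omega_i$. Inside each group, and between any two groups, either all edges are present or none is. So it suffices to show that the competitor has the same \emph{numbers} of edges inside and between the groups.

For $i\leq i'$, let $\gamma_{ii'}$ be the difference between the two graphs in the number of edges joining group $i$ to group $i'$. Then $|\gamma_{ii'}|\leq16$ and $\sum_{i\leq i'}\gamma_{ii'}\omega_i\omega_{i'}=0$. We have
\[
p^2\kappa^{a_i+a_{i'}}\leq\omega_i\omega_{i'}\leq25p^2\kappa^{a_i+a_{i'}},
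\]
and the exponents $a_i+a_{i'}$ are pairwise distinct. Suppose that some $\gamma_{ii'}$ is non-zero, and let $t$ be the largest exponent with a non-zero coefficient. Its term has modulus at least $p^2\kappa^t$. The other terms have total modulus less than $400p^2\kappa^t/(\kappa-1)<p^2\kappa^t$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:tail}
For $j\in\{1,2\}$ and every string $\Xi$, all steps of $T_j(\Xi)$ are forced.
\end{corollary}

\begin{proof}
For $j=1$, combine Lemmas~\ref{lem:seed}--\ref{lem:text}. For $j=2$, Observation~\ref{obs:easy} covers all steps of the three additional layers except the inner step of the third. There, each vertex has $q$ parents, so the competitor's edges form a matching. The pair sum determines its size, and the vertices are interchangeable in the previous stage.

The later stages are those of $T_1(\Xi)$ with the three layers attached at $r$. All their weights are multiplied by $2q$, and the automorphisms used above extend by the identity. So the three lemmas apply unchanged.
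\end{proof}

\section{The Count}\label{sec:count}

We can now prove the results stated in Section~\ref{sec:overview}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Choose $j\in\{1,2\}$ with $j\equiv n\pmod2$. For $\Xi\in\Sigma^\ell$, the order of $T_j(\Xi)$ is $N=N_0+2q\ell$, where $N_0$ depends only on $q$ and $j$, and $N_0\equiv j\pmod2$. We have $\gcd(2q,q+2)=2$, because $4$ divides $q$. So there is an $\ell\in[q^2,q^2+q]$ for which $h\coloneqq(n-N)/(q+2)$ is an integer.

The tail has at most $3a_{w+1}+\ell+9\leq9q^2$ layers, each with at most $2q$ vertices. Hence $N\leq18q^3$. As $\log q\geq10$, it follows that
\[
h\geq\frac{50q^3\log q-18q^3}{q+2}\geq40q^2\log q .
\]
Put $k\coloneqq18q^2$. Condition \eqref{eq:enough} holds, since
\[
4+(k+1)\log(d/4)+\frac{8N}{d\ln2}\leq4+19q^2\log q+208q^2<40q^2\log q .
\]

Fix $\Xi\in\Sigma^\ell$ and write $T\coloneqq T_j(\Xi)$ and $F\coloneqq\Lambda^hT$. Then $|F|=n$. Let $F'$ be the complement of any graph that is cospectral with $G_{j,h}(\Xi)$. By Lemma~\ref{lem:degrees}, $F'$ is planted and $m_F(x_0)=m_{F'}(x_0)$ for some real $x_0$ with $|x_0|\geq n-d\geq10d^3$. Applying Lemma~\ref{lem:link} $h$ times gives $F'\cong\Lambda^hT'$ for a planted graph $T'$, which has order $N$. By Lemma~\ref{lem:moments}, $\mu_s(T)=\mu_s(T')$ for all $s\leq18q^2$. Corollaries~\ref{cor:forced} and~\ref{cor:tail} now yield $T'\cong T$, and so $F'\cong F$. Thus $G_{j,h}(\Xi)$ is determined by its spectrum.

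Finally, an isomorphism between $\Lambda^hT_j(\Xi)$ and $\Lambda^hT_j(\Xi')$ preserves roots, layers and weights. The quadruples in a text layer have pairwise distinct weights, which do not depend on the string. So the isomorphism maps the $i$-th quadruple of each text layer to the $i$-th quadruple of the same layer. Hence the graphs $\hat\xi_t$ agree for all $t$, and $\Xi=\Xi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be the largest multiple of $4$ with $50q^3\log n\leq n$. For large $n$, Theorem~\ref{thm:explicit} applies and gives
\[
\log\mathrm{ds}(n)\geq\binom{q/4}{2}q^2\geq\frac{q^4}{33}=\Omega\bigl((n/\log n)^{4/3}\bigr).\qedhere
\]
\end{proof}

A graph that is determined by its spectrum is also determined by its generalised spectrum, and the latter property is closed under complementation. Hence the same count holds for the sparse graphs $\Lambda^hT_j(\Xi)$.

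\begin{corollary}
For every sufficiently large $n$, there are $2^{\Omega((n/\log n)^{4/3})}$ pairwise non-isomorphic connected graphs of order $n$ and maximum degree $O(n^{1/3})$ that are determined by their generalised spectrum.
\end{corollary}

\section{Conclusion}

We have shown that superexponentially many graphs are determined by their spectrum. The proof reconstructs a cospectral graph one forced step at a time, as was done for long-refinement graphs in \cite{KdM25}. The links make a long sequence of walk counts accessible, and the weights in the tail let a single count carry a whole letter.

The exponent $4/3$ reflects a limit of this design. A layer with $\Theta(q)$ vertices holds $\Theta(q^2)$ bits, and a walk count needs nearly $q^2$ layers to grow large enough to encode them. So the graph must have nearly $q^3$ vertices. Reading each layer through several independent walk counts might give a larger exponent. It remains open whether $\mathrm{ds}(n)\geq2^{\Omega(n^2)}$, which would be the natural next step towards the conjecture of van Dam and Haemers. It would also be interesting to adapt the construction to the Laplacian spectrum.

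\end{document}
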